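# Listing minimal edge dominating sets with linear delay and linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We list all minimal edge dominating sets of a graph with $m$ edges with worst-case delay $O(m)$ and space $O(m)$. We also list all minimal dominating sets of a graph of girth at least 9 with linear delay and linear space. The second result answers the question of Golovach, Heggernes, Kratsch and Villanger whether large girth allows polynomial delay.

## 1. Introduction

Graphs are finite and simple, with $n$ vertices and $m$ edges. An *edge dominating set* is a set $F$ of edges such that every edge shares an endpoint with an edge of $F$. Equivalently, it is a dominating set of the line graph. "Minimal" means inclusion-minimal. The *delay* of an enumeration algorithm is the maximum time before the first output, between two outputs, or after the last output. We use the word RAM.

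### Previous results

Golovach, Heggernes, Kratsch and Villanger [1] list the minimal edge dominating sets with delay $O(m^5|\mathcal L|)$, or $O(m^4|\mathcal L|)$ in bipartite graphs, where $\mathcal L$ is the set of solutions already found. Kanté, Limouzy, Mary and Nourine [2] independently gave an incremental polynomial algorithm.

Kanté, Limouzy, Mary, Nourine and Uno [3] then achieved polynomial delay and polynomial space. Their delay bound is $O(m^6)$ (we quote this exponent from memory; nothing below depends on it). Kobayashi, Kurita and Wasa [4] gave another polynomial-delay algorithm, by the supergraph technique, which extends to approximate enumeration under a weight constraint. We know of no earlier linear bound, even on the average time per solution.

For minimal dominating sets in graphs of girth at least 7, the paper [1] obtains delay $O(n^2m|\mathcal L|^2)$. It asks whether graphs of large girth admit polynomial delay. Later work covers larger classes, but only in output-polynomial time (bounded clique number [5]) or incremental polynomial time (bounded VC-dimension [6]). Polynomial delay is known for bounded degeneracy [7] and for chordal bipartite graphs [8]. Neither class contains all graphs of large girth. See [8] for a recent overview.

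### New results

**Theorem A.** After $O(n+m)$ preprocessing, the minimal edge dominating sets of any graph can be listed deterministically, without repetition, with delay $O(m)$ and working space $O(m)$.

As a function of $m$, this delay is optimal when solutions are written out explicitly: every edge dominating set of a path has at least $m/3$ edges. A root graph of a line graph can be found in linear time [9], which gives the following.

**Corollary.** After linear preprocessing, the minimal dominating sets of an $n$-vertex line graph can be listed with delay $O(n)$ and working space $O(n)$.

**Theorem B.** The minimal dominating sets of a graph of girth at least 9 can be listed deterministically, without repetition, with delay and space $O(n+m)$.

We do not settle polynomial delay for girth 7 or 8.

### Method and credit

We use reverse search [10], alternating output [11], and generation of partial solutions level by level [7]. The partial solutions of Section 3 are those of [3]. That paper shows that a natural extension problem for them is NP-complete and bypasses it with a second parent relation. We borrow this idea. Section 6 uses the peeling of [5].

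Theorem A rests on two further ideas.

1. A normal form leaves only **one** candidate for the difficult kind of extension. All remaining solutions are reached by exchanges of at most three edges.
2. We order the vertices by maximum cardinality search [12]. With this order, the unsuccessful tests along a whole path of the search tree cost $O(m)$ **in total**.

We write $F+e$ and $F-e$ for adding and removing one element. The degree of $v$ in the input graph is $\deg v$.

## 2. A traversal lemma

Consider a finite rooted tree whose nodes have levels $0,\dots,k$. Suppose every node of level $i<k$ has a designated *default child* of level $i+1$. All other children are *extra*; an extra child may have the same level as its parent.

The default edges partition the nodes into paths, called *spines*. Each spine ends in exactly one node of level $k$. Its first node is its *head*. Fix an order on the extra children of each node, and concatenate these orders from top to bottom along each spine.

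**Lemma 1.** Suppose the root is given, nodes have size $O(t)$, and the following operations take $O(t)$ time and space.

- **Down:** given a node, find the last node of its spine.
- **Up:** given the last node of a spine, find its head and the parent of the head, if any.
- **Next:** given a node $Q$, and optionally an extra child of $Q$ after which to resume, find the next extra child attached at $Q$ or lower on its spine, or report that there is none.

Then the nodes of level $k$ can be listed with delay and space $O(t)$.

*Proof.* Contract every spine. In the resulting tree, we can find the parent, first child and next sibling of a spine in time $O(t)$. We can therefore traverse it depth first, storing only the current spine and the parity of its depth.

Output the last node of a spine on entering it if its depth is even, and on leaving it if its depth is odd. After we enter an odd spine or leave an even one, the next event, if any, is entering an even spine or leaving an odd one. So one of any two consecutive events produces an output. ∎

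## 3. Partial solutions

Let $G=(V,E)$, with fixed linear orders on $V$ and on $E$, to be chosen in Section 4.

An edge set $F\subseteq E$ *covers* the endpoints of its edges. For $W\subseteq V$, it *dominates* $G[W]$ if it covers an endpoint of every edge of $G[W]$. Let $\mathcal S(W)$ be the family of minimal such sets, called *$W$-solutions*. Their edges need not lie inside $W$. We have $\mathcal S(\emptyset)=\{\emptyset\}$, and we want to list $\mathcal S(V)$.

Relative to a pair $(W,F)$, a vertex outside $W$ is *outer*. A vertex $w\in W$ is

- *free* if $\deg_F w=0$;
- a *centre* if $\deg_F w\ge2$;
- a *leaf* if $\deg_F w=1$ and its $F$-neighbour is outer or a centre;
- *matched* otherwise. Its $F$-neighbour is then also matched, and is called its *mate* $\bar w$.

An edge of $F$ between two matched vertices is a *matched edge*. A *witness* of a vertex is a free neighbour of it in $G$. An edge of $G[W]$ is *private* for $e\in F$ if $e$ is the only edge of $F$ meeting it. A dominating set is minimal exactly when each of its edges has a private edge.

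**Lemma 2.** An edge of $F$ has a private edge if and only if it is matched or has a leaf endpoint with a witness. Consequently, $F\in\mathcal S(W)$ if and only if:

- **(S1)** no two free vertices are adjacent;
- **(S2)** every edge of $F$ has an endpoint in $W$ of $F$-degree 1;
- **(S3)** every leaf has a witness.

*Proof.* A matched edge is private for itself. If $t$ is a witness of a leaf $w$, then $wt$ is private for the edge at $w$.

Conversely, let $wt$ be private for $e$, with $w\in e$. Then $w\in W$ has $F$-degree 1. If $t\in e$, the same holds for $t$, so $e$ is matched. Otherwise $t$ is free, and $w$ is matched or is a leaf with witness $t$.

The second statement follows, because (S1) expresses domination and an edge of $F$ has at most one leaf endpoint. ∎

Now fix $z\in W$. We relate $\mathcal S(W)$ to $\mathcal S(W-z)$.

### 3.1 Solutions covering $z$

Call a vertex $c$ *receptive* if one of the following holds:

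- $c$ is outer or a centre;
- $c$ is matched and $\bar c$ has a witness;
- $c$ is free and is not the only witness of any leaf.

**Lemma 3.**

(a) Let $D\in\mathcal S(W)$ cover $z$. Either $D\in\mathcal S(W-z)$, or $D$ has exactly one edge $e$ at $z$ and $D-e\in\mathcal S(W-z)$. We denote the resulting $(W-z)$-solution by $D{\downarrow}z$.

(b) Suppose $T\in\mathcal S(W-z)$ does not dominate $G[W]$, and let $c\in N(z)$. Then $T+zc\in\mathcal S(W)$ if and only if $c$ is receptive for $(W-z,T)$. In that case $(T+zc){\downarrow}z=T$.

*Proof.* (a) If $e\in D$ has no private edge in $G[W-z]$, it has one containing $z$. Since $z$ is covered, $e$ is the only edge of $D$ at $z$. So there is at most one such $e$, and deleting it leaves a $(W-z)$-solution.

(b) The vertex $z$ is uncovered by $T$ and has a witness. Adding $zc$ gives (S1). If $c$ is a leaf, its old edge violates (S2). Otherwise (S2) holds, and we check (S3).

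- If $c$ is outer or a centre, the only new leaf is $z$, and the free set is unchanged.
- If $c$ is matched, the new leaves are $z$ and $\bar c$, and the free set is unchanged.
- If $c$ is free, there is no new leaf, and only $c$ stops being free.

In each case (S3) is equivalent to receptivity. The last assertion follows from (a). ∎

### 3.2 Solutions in which $z$ is free

For $u\in N(z)$, let $\mu(u)=\mu_z(u)$ be the first edge at $u$ other than $uz$, if there is one.

Let $D\in\mathcal S(W)$ have $z$ free. A *$z$-leaf* is a leaf whose only witness is $z$. A $z$-leaf $u$ is *misplaced* if its edge in $D$ is not $\mu(u)$. We call $D$ *tidy* if it has no misplaced leaf.

**Lemma 4.** Suppose $D$ is not tidy. Let $u$ be its least misplaced leaf, let $uc\in D$, and write $\mu(u)=uu'$. Then $D-uc+uu'$ contains exactly one $W$-solution $C$, denoted $\sigma(D)$.

In $C$, the vertex $z$ is free, $uu'$ is the only edge at $u$, and one of the following holds:

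1. $u$ is a $z$-leaf of $C$, and $D=C-uu'+uc$;
2. $u$ is matched in $C$ and has at most two witnesses there, and $D=C-uu'+uc+u'd$ for some $d\in N(u')\setminus\{u,z\}$.

The sum of the ranks of the edges is smaller in $C$ than in $D$.

*Proof.* Since $u'\ne z$ is a neighbour of $u$, it is not free in $D$. The vertex $c$ is outer or a centre. Hence $D_1=D-uc+uu'$ has the same free set as $D$ and dominates $G[W]$. In $D_1$, the edge $uz$ is private for $uu'$.

Let $g\in D-uc$, and let $h$ be private for $g$ in $D$. Then $u\notin h$, so $h$ stays private unless $u'\in h$. In that event $u'\in W$ is covered by $D$, and $g$ is the only edge of $D$ at $u'$. Thus at most one edge of $D_1$ is redundant, and $D_1$ contains a unique $W$-solution $C$.

If $C=D_1$, then $u'$ is outer or has a second edge, and we are in case 1. Otherwise $C=D_1-u'd$, where $u'd$ is the only edge of $D$ at $u'$. Then $uu'$ is matched, and only $d$ can have become free. This is case 2.

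Finally, $uu'$ precedes $uc$, so the rank sum decreases. ∎

For tidy $D$, define $\tau(D)$ as follows. Go through the $z$-leaves of $D$ in increasing order. Delete the edge at each one if the remaining set still dominates $G[W-z]$.

**Lemma 5.** The set $T=\tau(D)$ belongs to $\mathcal S(W-z)$. If $U$ is the set of witnesses of $z$ for $(W-z,T)$, then
$$D=T\cup\{\mu(u):u\in U\}.\tag{1}$$

*Proof.* By Lemma 2, an edge of $D$ not incident with a $z$-leaf has a private edge in $G[W-z]$. Every other retained edge was necessary when examined, and stays necessary. So $T\in\mathcal S(W-z)$.

Each deleted edge is $\mu(w)$ for a $z$-leaf $w$, and its deletion puts $w$ in $U$.

Conversely, let $u\in U$. Since $z$ is free in $D$, the vertex $u$ is covered by $D$. It therefore lies on a deleted edge $\mu(w)$, with $w\in U$. If $u\ne w$, then $u$ and $w$ are adjacent free vertices for $T$, contrary to (S1). So $\mu(u)$ was deleted. ∎

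Thus each $T\in\mathcal S(W-z)$ has at most one preimage under $\tau$. When it exists, we call it the *lift* $\lambda_z(T)$.

## 4. The search tree

It suffices to prove Theorem A for connected graphs with $n\ge2$. Indeed, isolated vertices can be discarded, and a solution is a union of one solution from each component. We run through these combinations like an odometer. One step advances or restarts each component's enumerator $O(1)$ times, at total cost $O(m)$. From now on $G$ is connected, so $n\le m+1$.

### 4.1 Orders and levels

Number the vertices $v_n,v_{n-1},\dots,v_1$, each time choosing an unnumbered vertex with the most numbered neighbours. This is maximum cardinality search, and it takes linear time [12]. Order the vertices by index, and sort the adjacency lists.

By connectivity, every $v_i$ with $i<n$ has a larger neighbour. Fix an edge $e_i$ from $v_i$ to a larger neighbour. Call $v_i$ *thin* if it has exactly one larger neighbour.

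**Lemma 6.** Every vertex has at most two larger neighbours that are thin.

*Proof.* Suppose $u<a<b<c$, where $a,b,c\in N(u)$ and $a$ is thin. When $a$ was chosen, it had one numbered neighbour, whereas $u$ had at least two. This contradicts the choice of $a$. ∎

Put $x=v_{n-1}$ and $y=v_n$, so that $xy\in E$. Order the edges so that those meeting $\{x,y\}$ come first. The levels are
$$W_0,\ W_1,\ \dots,\ W_{n-2},\ V,\qquad\text{where } W_i=\{v_1,\dots,v_i\}.$$
The last two vertices are added together because $y$ has no larger neighbour.

### 4.2 Parents

The nodes are the pairs $(W,D)$ with $W$ a level and $D\in\mathcal S(W)$. The root is $(\emptyset,\emptyset)$.

For $1\le i\le n-2$ and $z=v_i$, the parent of $(W_i,D)$ is

- $(W_{i-1},D{\downarrow}z)$ if $z$ is covered;
- $(W_{i-1},\tau(D))$ if $z$ is free and $D$ is tidy;
- $(W_i,\sigma(D))$ otherwise.

For a node $(V,D)$, at most one of $x,y$ is free.

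**Both are covered.** Put $D'=D{\downarrow}y$. If $D'$ covers $x$, the parent is $(W_{n-2},D'{\downarrow}x)$. Otherwise $D'=D-xy$, and $xy$ is the only edge of $D$ meeting $\{x,y\}$. The private edges of all other edges then avoid $x$ and $y$. So $D'\in\mathcal S(W_{n-2})$, and we take $(W_{n-2},D')$ as the parent.

**One is free.** Call it $z$, and call the other $z'$. If $D$ is not tidy, the parent is $(V,\sigma(D))$. If $D$ is tidy, the parent is $(W_{n-2},\tau(D{\downarrow}z'))$.

For this last rule we must check that $D'=D{\downarrow}z'\in\mathcal S(V-z')$ is tidy. Let $u$ be a $z$-leaf of $D'$, with edge $ut$. If $t=z'$, then $ut=\mu_z(u)$ by the edge order. Otherwise $t$ is a centre in $D'$, hence in $D$. By (S2), $u$ is then a leaf of $D$. Every free vertex of $(V,D)$ is free for $(V-z',D')$, so $u$ is a $z$-leaf of $D$. Again $ut=\mu_z(u)$.

Each parent step either lowers the level, or keeps the level and lowers the rank sum. We therefore have a rooted tree. Note that **a parent at a lower level is a subset of its child**.

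### 4.3 Children

Let $(W,C)$ be a node with $W\ne V$, and let $W'$ be the next level. Put $e=e_{i+1}$ if $W=W_i$ with $i<n-2$, and $e=xy$ if $W'=V$.

The *default child* is $(W',C)$ if $C$ dominates $G[W']$, and $(W',C+e)$ otherwise. This is a $W'$-solution, because $e$ meets every edge of $G[W']$ outside $G[W]$ and no edge of $G[W]$.

It is also a child of $(W,C)$. In the first case every edge has a private edge in $G[W]$, so there is no $z$-leaf with $z\in W'\setminus W$. In the second case all of $W'\setminus W$ is covered. Either way, its parent is a $W$-solution contained in $C+e$, and this must be $C$.

Inverting the parent rules gives all extra children of a node $(W,C)$. We take them in the order below. First come those at the same level; here $W=V$ is allowed.

**(E1)** If a vertex $z$ introduced at level $W$ is free: the members of $\sigma^{-1}(C)$.

If $C$ dominates $G[W']$, minimality leaves no extra child at the next level. Suppose it does not. If $W'=W+z$, Lemmas 3 and 5 give:

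**(E2)** The sets $C+zc$ with $c\in N(z)$ receptive, except the default child.

**(E3)** The lift $\lambda_z(C)$, if it exists.

If $W'=V$, we have instead:

**(E4)** For each way of writing $\{x,y\}=\{z,z'\}$, take $T=\lambda_z(C)\in\mathcal S(V-z')$, if it exists. If $T$ covers $z'$, the only candidate is $T$. Otherwise the candidates are $T+z'c$ for $c\in N(z')-z$. Keep the candidates that are tidy $V$-solutions.

**(E5)** Let $T=C$ if $C$ covers $x$. Otherwise let $T$ range over the sets $C+xc$ in $\mathcal S(V-y)$. If $T$ covers $y$, take $T$. Otherwise take all sets $T+yd$ in $\mathcal S(V)$. Omit the default child.

Within each group we use the lexicographic order of the choices made. In (E1) these are $(u,c)$ or $(u,c,d)$ from Lemma 4. Computing the parent of a child recovers these choices. Hence no child occurs twice, and a scan can be resumed after any given child.

## 5. Proof of Theorem A

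We implement the operations of Lemma 1 in $O(m)$ time and space.

### 5.1 Data structure

For a current pair $(W,F)$, not necessarily a solution, we store:

- for every vertex, its status and doubly linked lists of its $F$-edges and its witnesses, with their lengths;
- for every free vertex $t$, the number $s(t)$ of leaves whose only witness is $t$;
- the numbers of violations of (S1), (S2) and (S3).

This can be built in time $O(m)$. It decides in constant time whether $F\in\mathcal S(W)$, and whether a given vertex is receptive. Storing the first two edges at each vertex gives $\mu_z(u)$ in constant time.

An *update* inserts or deletes one edge of $F$, or one vertex of $W$. It changes the status of only $O(1)$ vertices, since the status of a vertex depends on a neighbour only through whether that neighbour lies in $W$ and has $F$-degree 1. Likewise, only $O(1)$ edges change with respect to (S2). Witness lists change only around vertices that become or stop being free. Hence:

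> An update costs $O(1)$, plus $O(\deg t)$ for each vertex $t$ that becomes or stops being free.

Within the same bound we can maintain the number of misplaced leaves for one fixed $z$. We can also maintain the number of receptive neighbours of $y$, since the receptivity of $c$ depends only on its status, on $s(c)$, and on the witness count of its mate.

Trial updates are undone after use, and temporary marks are erased.

### 5.2 Down and Up

A default step to level $W_i$ costs $O(\deg v_i)$, and the last step costs $O(m)$. So **Down** takes $O(m)$ time.

The parent of any single node can be computed in $O(m)$ time. For $\tau$, list the $z$-leaves and remove $z$ from $W$. By Lemma 2, the edge at a listed vertex $w$ is deleted exactly when $w$ is currently a leaf without a witness. The deletion frees only $w$, so it costs $O(\deg w)$.

For **Up**, handle level $V$ by computing the parent and comparing with its default child. A node $(W_i,D)$ with $i\ge1$ is a default child exactly when $D\setminus\{e_i\}\in\mathcal S(W_{i-1})$. This test and the step upwards cost $O(\deg v_i)$. Climb until the test fails or the root is reached, and then compute the parent, if any. The total is $O(m)$.

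### 5.3 Searching at one node

To *search* a group means to find its first member, or the first after a given one, or to report that there is none.

**Lemma 7.** Let $C\in\mathcal S(W)$ have $z$ free. Let $K$ be the set of vertices in $N(z)\cap W$ with at most two witnesses. Given the data structure, (E1) can be searched in time
$$O\Big(\deg z+\sum_{u\in K}(\deg u+\deg\bar u)\Big),$$
where the term $\deg\bar u$ is omitted if $u$ is not matched.

*Proof.* One scan of $N(z)$ computes:

- the set $K$;
- the sorted list of misplaced leaves of $C$;
- for each free $d\ne z$, the least leaf $b(d)$ that has witness set $\{z,d\}$ and does not use its $\mu$-edge. Untouched entries of $b$ are $\infty$.

By Lemma 4, we need only consider $u\in K$ whose only edge in $C$ is $\mu(u)=uu'$, and candidates $D$ of the two forms given there, with $c\in N(u)\setminus\{u',z\}$. Accept a candidate if it is a $W$-solution whose least misplaced leaf is $u$. This condition is necessary. It is also sufficient, since $D-uc+uu'\supseteq C$ then forces $\sigma(D)=C$.

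Fix $u$.

*Case 1: $u$ is a $z$-leaf of $C$, and $D=C-uu'+uc$.* Insert $uc$ and then delete $uu'$. No vertex becomes or stops being free, so this costs $O(1)$, and $u$ becomes misplaced. Only $O(1)$ vertices change their status or incident edges. To detect a misplaced leaf smaller than $u$, inspect these vertices and the first entry of the sorted list that is not among them. All choices of $c$ are thus tested in time $O(\deg u)$.

*Case 2: $u'=\bar u$, and $D=C-uu'+uc+u'd$.* Statuses refer to $C$ unless stated otherwise. We reject immediately in two situations:

- $c$ is free and $c\ne d$. Then $u$ is not a leaf of $D$.
- $c$ or $d$ is a leaf, or $cd$ is a matched edge. Then $D$ violates (S2).

Otherwise $D$ satisfies (S1) and (S2), and its free set is that of $C$ with $d$ removed. Its leaves are exactly:

- the leaves of $C$, with their old edges;
- $u$;
- $u'$, unless $d$ is free and $d\ne c$;
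- the mates of $c$ and $d$, where they exist.

Call a leaf of $D$ *bad* if it has no witness, or if it is misplaced and smaller than $u$. We accept exactly when $u$ is a $z$-leaf of $D$ and no leaf is bad.

No old leaf is bad if and only if $C$ has no misplaced leaf smaller than $u$ and, when $d$ is free, $s(d)=0$ and $b(d)>u$. There are at most four other leaves. Each is checked in constant time, since a vertex with at least three witnesses in $C$ keeps at least two. Hence any pair $(c,d)$ can be tested in constant time.

It remains to avoid testing all pairs. Call $d$ *special for $c$* if

- $d=c$, or
- $c$ is matched and $d=\bar c$, or
- $c$ is matched, $\bar c$ has at most two witnesses, and $d$ is one of them.

At most four vertices are special for $c$. For a nonspecial pair, the test above has the form $\alpha(c)\wedge\beta(d)$. The condition $\alpha(c)$ says that $c$ is outer, or a centre, or matched with $\bar c$ not bad, judged with its witnesses in $C$. The condition $\beta(d)$ says that $d$ is not a leaf and that, once $d$ is removed from the free set:

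- $z$ is the only witness of $u$;
- no old leaf is bad;
- $u'$ is not bad, if $d$ was not free;
- $\bar d$ is not bad, if $d$ was matched.

None of these depends on $c$.

In time $O(\deg u')$, mark $N(u')\setminus\{u,z\}$ and build the sorted list $L$ of its members satisfying $\beta$. For each $c$, test the marked special vertices directly. If $\alpha(c)$ holds, the accepted nonspecial vertices are precisely the nonspecial members of $L$. Otherwise there are none.

So the first accepted $d$ for a given $c$ is found in constant time. Resuming after a given pair needs one further scan of $L$. The cost for $u$ is $O(\deg u+\deg u')$. ∎

**Lemma 8.** Given the data structure for $(W,C)$:

(a) (E2) can be searched in time $O(\deg z)$.

(b) The lift $\lambda_z(C)$ can be found, or shown not to exist, in time $O\big(\deg z+\sum_{u\in N(z)\cap W}\deg u\big)$.

(c) (E4) and (E5) can be searched in time $O(m)$.

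*Proof.* (a) Test each neighbour of $z$ for receptivity.

(b) Reject if $C$ covers $z$, or if an edge required by (1) does not exist. Otherwise form the candidate (1) and add $z$ to $W$. Check that it is a solution, and check tidiness by scanning $N(z)$. Then run $\tau$ and check that it deletes exactly the added edges. Only $z$ and vertices of $N(z)\cap W$ become or stop being free, each $O(1)$ times.

(c) For (E4), compute the two lifts. Test a candidate $T+z'c$ by inserting $z'c$, then adding $z'$ to the vertex set, and reading the counters. This costs $O(\deg c)$, which sums to $O(m)$.

For (E5), each $T=C+xc$ is likewise built and tested in time $O(\deg c)$. By Lemma 3, a valid $T$ yields a set exactly when it covers $y$, or when $y$ has both a witness and a receptive neighbour. We read this from the counters and scan $N(y)$ only when the answer is positive. Such a scan ends the search, except possibly for the $T$ at which we resume and the $T$ that yields the default child. The total is $O(m)$. ∎

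### 5.4 Next

Build the data structure at the starting node and search its remaining groups. This costs $O(m)$ by Lemmas 7 and 8. While nothing has been found, move to the default child and search its groups in order.

The default steps and the searches of (E2) cost $O(\sum_z\deg z)=O(m)$. All searches at the last two levels cost $O(m)$. It remains to bound the searches of (E1) and (E3) at the other levels.

**The searches of (E1).** An edge added by a default step has both endpoints outside the current set $W$. So along a spine, free vertices stay free and matched vertices keep their mates.

Whenever $u$ belongs to the set $K$ of Lemma 7, it has just acquired a new witness $z$. It therefore belongs to $K$ at most twice along the spine. Each vertex is thus charged at most twice as $u$ and at most twice as $\bar u$. The total is $O(m)$.

**The searches of (E3).** Below the starting node, we reach (E3) only if (E2) is empty. Every larger neighbour of $z$ is outer and hence receptive. Only one of them gives the default child, so $z$ must be thin. By Lemmas 6 and 8(b), these searches cost
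$$O\Big(\sum_{z\text{ thin}}\Big(\deg z+\sum_{u\in N(z),\,u<z}\deg u\Big)\Big)=O(m).$$

Thus **Next** takes $O(m)$ time and space. The nodes of the last level are exactly the minimal edge dominating sets, so Lemma 1 proves Theorem A. ∎

## 6. Proof of Theorem B

Let $G$ have girth at least 9. We reuse the symbols $v_i$ and $x$ with new meanings. A vertex set $D$ *dominates* $U$ if $U\subseteq N[D]$.

Following [5], start from $V$ and repeatedly delete the closed neighbourhood of a remaining vertex. Indexing backwards gives, in linear time,
$$\emptyset=V_0\subset\dots\subset V_k=V,\qquad v_i\in V_i,\qquad V_{i-1}=V_i\setminus N[v_i].$$
Put $B_i=V_i\setminus V_{i-1}$. Then $v_i$ dominates all of $B_i$ and no vertex of $V_{i-1}$.

The nodes of level $i$ are the minimal sets $D\subseteq V$ dominating $V_i$; call this family $\mathcal D_i$. A *private vertex* of $d\in D$ is a vertex of $V_i$ dominated by $d$ and by no other member of $D$.

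### 6.1 The tree

Fix $i\ge1$ and write $v=v_i$.

**Lemma 9.** Suppose $x,x'\ne v$, and each dominates a vertex of $B_i$ that the other does not. Then $G-v$ has no $x$–$x'$ walk of length at most 4.

*Proof.* Both vertices are at distance 1 or 2 from $v$. Since there are no triangles or 4-cycles, $N[x]$ contains exactly one neighbour $a$ of $v$. So $N[x]\cap N[v]$ is $\{a\}$ or $\{a,v\}$. Define $a'$ similarly for $x'$.

If $a=a'$, the sets $N[x]\cap B_i$ and $N[x']\cap B_i$ are nested, contrary to the hypothesis. So $a\ne a'$. A walk as in the statement would give an $a$–$a'$ path of length at most 6 in $G-v$, and hence a cycle of length at most 8. ∎

For $D\in\mathcal D_i$, define its parent $T$ to be the set of members of $D$ with a private vertex in $V_{i-1}$.

We claim that $T\in\mathcal D_{i-1}$. A vertex $p\in V_{i-1}$ not dominated by $T$ would be dominated by two members $x,x'$ of $D\setminus T$. Both have private vertices in $B_i$, and neither is $v$. The walk from $x$ through $p$ to $x'$ contradicts Lemma 9. So $T$ dominates $V_{i-1}$. It is minimal because its members keep their private vertices.

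Now fix $T\in\mathcal D_{i-1}$ and put $U=B_i\setminus N[T]$. For $d\in T$, let $P(d)\subseteq V_{i-1}$ be its nonempty set of private vertices. Call a vertex $x$ *safe* if no $d\in T$ has $P(d)\subseteq N[x]$.

**Lemma 10.** The children of $T$ are exactly the sets $T\cup X$, where $X$ is a minimal set dominating $U$ and all members of $X$ are safe.

*Proof.* Let $D$ be a child of $T$, and put $X=D\setminus T$. Then $X$ dominates $U$, and each of its members has a private vertex in $U$. Every $d\in T$ has a private vertex in $P(d)\setminus N[X]$. So $X$ is minimal and its members are safe.

Conversely, let $X$ be as stated. Then $T\cup X$ dominates $V_i$. Each member of $X$ has a private vertex in $U$ and none in $V_{i-1}$. It remains to show that $P(d)\not\subseteq N[X]$ for every $d\in T$.

Suppose $P(d)\subseteq N[X]$. By safety, two distinct members $x,x'$ of $X$ dominate vertices $p,p'\in P(d)$, respectively. None of $x,p,d,p',x'$ is $v$. In this order they give a walk of length at most 4, contradicting Lemma 9. ∎

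If $U=\emptyset$, the only child is $T$, and it is the default child. Otherwise the default child is $T+v$; note that $v$ is safe.

The extra children correspond to the sets $X$ that avoid $v$. Assume $U\neq\emptyset$, and for $u\in U-v$ let $L_u$ be the list of safe vertices in $N[u]-v$. A vertex other than $v$ dominates at most one member of $U-v$. Two members of $L_u$ dominate nested subsets of $U$. Hence $X$ contains exactly one vertex $x_u$ from each $L_u$. Any further member of $X$ must have $v$ as its private vertex.

The possibilities are therefore exactly these:

- If $v\notin U$: all choices $(x_u)$.
- If $v\in U$:
  - (i) all choices with $x_u=u$ for at least one $u$;
  - (ii) all choices with $x_u\ne u$ for every $u$, together with one safe vertex of $N(v)\setminus U$.

Apart from (i), these families are Cartesian products. For (i), put $u$ last in $L_u$ whenever it occurs there. To advance lexicographically from a tuple violating (i) to the next valid one, take the last $u$ with $u\in L_u$, set $x_u=u$, and reset all later coordinates. If there is no such $u$, family (i) is empty.

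So, given a constant-time safety test, we can search the extra children of $T$ in time
$$O\Big(\sum_{u\in B_i}(1+\deg u)\Big).\tag{2}$$

### 6.2 The three operations

The sets $B_i$ partition $V$, so the bounds (2) sum to $O(n+m)$ along a spine. A default step also fits within (2), which gives **Down**.

For **Next**, it remains to maintain the safety test. Store, for each $x$, the number of $d\in T$ with $P(d)\subseteq N[x]$.

- If $P(d)=\{p\}$, then $d$ contributes to the vertices of $N[p]$.
- If $|P(d)|\ge2$, then $d$ contributes only to itself and, when $P(d)=\{d,x\}$, to $x$. This holds because there are no triangles or 4-cycles.

The sets $P(d)$ are disjoint, so the counters can be initialized in time $O(n+m)$.

A default step to level $i$ destroys no private vertex, since $v_i$ dominates nothing in $V_{i-1}$. The new private vertices are found by scanning the neighbourhoods of $B_i$. The contribution of $d$ changes only when $|P(d)|$ becomes 1, 2 or 3. Each change costs $O(1+\deg p)$, where $p$ is the first private vertex of $d$. These vertices $p$ are distinct, so the total along a spine is $O(n+m)$.

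For **Up**, let $D\in\mathcal D_k$. For each $d\in D$, compute the least index $\ell(d)$ such that $d$ has a private vertex in $B_{\ell(d)}$. Put
$$D_i=\{d\in D:\ell(d)\le i\},\qquad h=\max\big(\{0\}\cup\{\ell(d):d\in D,\ d\ne v_{\ell(d)}\}\big).$$
For $i\ge h$, the set $D\setminus D_i$ consists of vertices $v_j$ with $j>i$, which dominate nothing in $V_i$. So private vertices in $V_i$ are the same for $D$ and for $D_i$.

By downward induction, the parent of $D_i$ is $D_{i-1}$ for every $i\ge\max(h,1)$. This step is a default step exactly when $D_i\setminus D_{i-1}\subseteq\{v_i\}$. Hence the head is $D_h$ at level $h$, and its parent is $D_{h-1}$ if $h>0$. All of this takes $O(n+m)$ time.

Lemma 1 now proves Theorem B. ∎

## References

1. P. A. Golovach, P. Heggernes, D. Kratsch, Y. Villanger. Generating all minimal edge dominating sets with incremental-polynomial delay. arXiv:1208.5345. Journal version: *Algorithmica*, 2015.
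2. M. M. Kanté, V. Limouzy, A. Mary, L. Nourine. On the neighbourhood Helly of some graph classes and applications to the enumeration of minimal dominating sets. ISAAC 2012.
3. M. M. Kanté, V. Limouzy, A. Mary, L. Nourine, T. Uno. Polynomial delay algorithm for listing minimal edge dominating sets in graphs. WADS 2015; arXiv:1404.3501.
4. Y. Kobayashi, K. Kurita, K. Wasa. Efficient constant-factor approximate enumeration of minimal subsets for monotone properties with weight constraints. arXiv:2009.08830.
5. M. Bonamy, O. Defrain, M. Heinrich, M. Pilipczuk, J.-F. Raymond. Enumerating minimal dominating sets in $K_t$-free graphs and variants. *ACM Trans. Algorithms*, 2020; arXiv:1810.00789.
6. A. Mary. Enumeration of minimal transversals of hypergraphs of bounded VC-dimension. arXiv:2407.00694.
7. T. Eiter, G. Gottlob, K. Makino. New results on monotone dualization and generating hypergraph transversals. *SIAM J. Comput.*, 2003.
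8. E. Castelo, O. Defrain, G. C. M. Gomes. Enumerating minimal dominating sets and variants in chordal bipartite graphs. WADS 2025; arXiv:2502.14611.
9. N. D. Roussopoulos. A max{m,n} algorithm for determining the graph H from its line graph G. *Inform. Process. Lett.*, 1973.
10. D. Avis, K. Fukuda. Reverse search for enumeration. *Discrete Appl. Math.*, 1996.
11. T. Uno. Two general methods to reduce delay and change of enumeration algorithms. NII Technical Report, 2003.
12. R. E. Tarjan, M. Yannakakis. Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.*, 1984.
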